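\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SR}{\mathcal{S}_{\mathcal{R}_d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}


\begin{document}

\title[Matings by folding a petal]{Matings with anti-Hecke groups by folding a petal}
\author{Claude}
\date{Autonomous unpublished manuscript}

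\begin{abstract}
Lyubich, Mazor and Mukherjee proved that parabolic antiholomorphic rational maps with connected Julia set can be mated with anti-Hecke groups, and that the matings are algebraic correspondences. We give a short proof of their theorem. In a Fatou coordinate the map is $w\mapsto\overline{w}+2$, and identifying $w$ with $-w$ turns it into a Schwarz reflection. This explicit surgery replaces the quasiconformal comparison of two circle maps on which the earlier proofs rest. It has dilatation at most $3$ in every degree. It can also be reversed, which recovers the bijection between the two parameter spaces.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_sec}

Two conformal dynamical systems can often be made to share one sphere. For two Fuchsian groups this is the simultaneous uniformization of Bers \cite{Bers}, and for two polynomials it is the mating of Douady and Hubbard \cite{Dou}. Bullett and Penrose \cite{BP} found that a polynomial and a group can also be combined, provided that the result is allowed to be multivalued. The survey \cite{LM} describes the theory that has grown out of their examples.

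\subsection*{The realization problem}

Bullett and Freiberger \cite{BF} conjectured that every polynomial with connected Julia set can be mated with a Hecke group. These groups contain parabolic elements, so a quasiconformal version of the problem requires maps with a parabolic basin in place of the basin of infinity. In degree two such matings were studied in \cite{BL2,BL3} and, for antiholomorphic maps, in \cite{LLMM}. Lyubich, Mazor and Mukherjee \cite{LMM} solved the parabolic antiholomorphic problem in all degrees, and the holomorphic case followed in \cite{BLLM}. Our purpose is to give a simpler proof of the main theorem of \cite{LMM}.

\subsection*{The maps and the groups}

Fix $d\geq2$. An \emph{anti-rational map} is a rational function of $\overline z$. A fixed point $p$ of such a map $R$ is \emph{parabolic} if $(R^{\circ2})'(p)=1$. Put
$$
B_d(z)=\frac{\overline z^{\,d}+a}{1+a\overline z^{\,d}},\qquad a=\frac{d-1}{d+1}.
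$$
The family $\cF_d$ consists of the anti-rational maps $R$ of degree $d$ with a parabolic fixed point $p=\infty$ and a marked, completely invariant immediate basin $\cB(R)$ of $p$, such that some conformal isomorphism $\varphi_R:\D\to\cB(R)$ conjugates $B_d$ to $R$. The \emph{filled Julia set} $\cK(R)=\Ch\setminus\cB(R)$ is connected. Conjugacies between members of $\cF_d$ are understood to respect the marked basins.

Let $\omega=e^{2\pi i/(d+1)}$, and let $\rho$ be the reflection in the hyperbolic geodesic $C\subset\D$ with endpoints $1$ and $\omega$. Together with $z\mapsto\omega z$, it generates the \emph{anti-Hecke group} $\pmb{\Gamma}_d\cong\Z/2\Z\ast\Z/(d+1)\Z$.

We call a polynomial $f$ of degree $d+1$ \emph{admissible} if it is injective on $\overline\D$ and $1$ is its only critical point on $\mathbb S^1$. It defines a $d$:$d$ antiholomorphic correspondence $\mathfrak C^*$ by
\begin{equation}\label{corr_eqn}
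(z,w)\in\mathfrak C^*\iff\frac{f(w)-f(1/\overline z)}{w-1/\overline z}=0.
\end{equation}

\subsection*{Main results}

Matings and the connectedness locus are defined in Section~\ref{corr_sec}.

\begin{thmx}[Lyubich--Mazor--Mukherjee]\label{existence_thm}
For every $R\in\cF_d$ there is an admissible polynomial whose correspondence $\mathfrak C^*$ is a quasiconformal mating of $R$ and $\pmb{\Gamma}_d$.
\end{thmx}

The precise form of this theorem in \cite[\S5.2]{LMM} has a second part, which we also prove.

\begin{thmx}[Lyubich--Mazor--Mukherjee]\label{bijection_thm}
The construction of Theorem~\ref{existence_thm} induces a bijection from $\cF_d/\mathrm{Aut}(\C)$ onto the connectedness locus of the correspondences~\eqref{corr_eqn}.
\end{thmx}

We put no restriction on the multiplicity of $p$. The paper \cite{LMM} also studies the continuity of this bijection, and David matings with anti-polynomials (see also \cite{LLM}). We do not treat those topics.

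\subsection*{Earlier proofs}

The proof in \cite{LMM} starts from a circle map $\cR_d$ derived from the group. Its main step, in \cite[\S4.3]{LMM}, is a quasiconformal conjugacy between $\cR_d$ and $B_d$ on a pinched neighborhood of the circle. To build it, one opens a cusp into a wedge, lifts a Riemann map to the boundary of a pinched fundamental annulus, and interpolates. The interpolation uses Warschawski's estimates for infinite strips \cite{War} and the Beurling--Ahlfors extension.

The holomorphic counterpart is \cite[Lemma~5.2]{BLLM}, which is also used in the recent paper \cite{DMP}. It has a second proof by the method of \cite{Lom,BL3}, where invariant arcs are matched in Fatou coordinates, the matching is shown to be quasisymmetric, and it is then extended. Conjugacies on the circle alone can be obtained from the general distortion theories of \cite{LMMN,LN}.

The proof below does not compare two circle maps and does not interpolate. The modified map is given by a formula, and the group is not used in constructing it.

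\subsection*{Proof ideas and organization of the paper}

The basin of $R$ contains a slit plane on which $R$ is the glide reflection $w\mapsto\overline w+2$. Our starting point is the identity
$$
\overline w+2=-w\qquad\text{for }\re w=-1.
$$
If the plane is folded by $w\sim-w$, the glide reflection fixes the image of this line pointwise, as a Schwarz reflection must. Stretching angles identifies the folded plane with the original one, and this can be done by the identity near the slit. The new map therefore agrees with $R$ on an open set where the two are glued.

Section~\ref{corr_sec} contains the definitions and shows that the group action is automatic once the non-escaping set is connected. It follows the approach of \cite{LLMM,LMM}, where the passage from Schwarz reflections to correspondences originates. Section~\ref{petal_sec} proves two classical facts about petals; compare the description of parabolic basins in \cite{PR}. The surgery, which is the new step, is in Section~\ref{fold_sec}. In Section~\ref{reverse_sec} we reverse it and deduce the two theorems.

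The surgery has several antecedents. Obtaining equivariance from Fatou coordinates is the idea behind the invariant arcs of \cite{Lom,BL3}. That a Schwarz reflection near a simple cusp is asymptotic to a glide reflection in a square root coordinate is shown in \cite{LLMM} and \cite[Appendix~A]{LMM}. Topologically, the fold adds a sheet to the map, much as the blowing up of an arc does in \cite{PT}.

Besides basic function theory, we use three standard results.
\begin{enumerate}
\item[(T1)] \emph{Leau--Fatou theory} \cite[\S10]{Mil}. Let $\mathcal A$ be an immediate basin of a fixed point of multiplier $1$ of a rational map $b$ of degree at least two. All orbits in $\mathcal A$ approach the fixed point in the same direction. There is a holomorphic map $\tau:\mathcal A\to\C$ with $\tau\circ b=\tau+2$ that maps a forward invariant petal, meeting every orbit in $\mathcal A$, conformally onto a right half-plane. It is unique up to an additive constant.
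\item[(T2)] \emph{The measurable Riemann mapping theorem} \cite[Chapter~V]{Ahl}. A measurable conformal structure on $\Ch$ of dilatation at most $M$ is carried to the standard one by an $M$-quasiconformal homeomorphism, unique up to a M\"obius map. This homeomorphism conjugates any locally anti-quasiregular map preserving the structure to an anti-meromorphic map.
\item[(T3)] \emph{Quasiconformal reflection} \cite[Chapter~IV]{Ahl}. Both sides of a piecewise $C^1$ Jordan curve without cusps are quasidisks. A quasiconformal homeomorphism between quasidisks extends to one of $\Ch$.
\end{enumerate}

\section{Schwarz reflections, correspondences, and the group action}\label{corr_sec}

\noindent\textbf{Notation.} We write $\eta(z)=1/\overline z$, $m(z)=z^{d+1}$, and $\D^*=\Ch\setminus\overline\D$.

\subsection{The dynamical partition}\label{partition_subsec}

Let $\Omega\subset\C$ be a bounded Jordan domain. A \emph{Schwarz reflection} of $\Omega$ is a continuous map $\sigma:\overline\Omega\to\Ch$ that is anti-meromorphic in $\Omega$ and fixes $\partial\Omega$ pointwise. If $f:\overline\D\to\overline\Omega$ is a Riemann map, then the formula
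\begin{equation}\label{reflection_eqn}
f\circ\eta=\sigma\circ f\quad\text{on }\overline\D
\end{equation}
extends $f$ continuously to $\Ch$. The extension is meromorphic off $\mathbb S^1$, so it is rational by Morera's theorem (cf.\ \cite{AS}). Conversely, an admissible polynomial $f$ defines a Schwarz reflection of $f(\D)$ by \eqref{reflection_eqn}.

Let $S(\sigma)=\{f(z):z\in\mathbb S^1,\ f'(z)=0\}$ be the finite set of cusps of $\partial\Omega$, and put $T^0(\sigma)=\Ch\setminus(\Omega\cup S(\sigma))$. The \emph{tiling set} and the \emph{non-escaping set} are
$$
T^\infty(\sigma)=\bigcup_{n\geq0}\sigma^{-n}(T^0(\sigma)),\qquad K(\sigma)=\Ch\setminus T^\infty(\sigma).
$$
Near a point of $\partial\Omega\setminus S(\sigma)$, the map $f$ conjugates $\eta$ to $\sigma$. Hence $T^0(\sigma)$ lies in the interior of $T^0(\sigma)\cup\sigma^{-1}(T^0(\sigma))$, and $T^\infty(\sigma)$ is open. Since the cusps are fixed by $\sigma$,
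\begin{equation}\label{cusp_eqn}
\overline{T^0(\sigma)}\cap K(\sigma)=S(\sigma).
\end{equation}

A point of $\overline\Omega$ lies in $K(\sigma)$ if and only if its image does. By \eqref{reflection_eqn}, the sets
$$
\widetilde T=f^{-1}(T^\infty(\sigma)),\qquad\widetilde K=f^{-1}(K(\sigma))
$$
are therefore $\eta$-invariant. For admissible $f$, they are completely invariant under $\mathfrak C^*$. The \emph{connectedness locus} is the set of correspondences of those admissible $f$ for which $K(\sigma)$ is connected.

\subsection{Matings}

Let $f$ be admissible, and put $U=\{z\in\D:f(\eta(z))\in\Omega\}$. Every point of $\Omega$ has one $f$-preimage in $\D$ and $d$ in $\D^*$, counted with multiplicity. Thus
$$
g=(f|_{\overline\D})^{-1}\circ f\circ\eta:\overline U\to\overline\D
$$
is a forward branch of $\mathfrak C^*$ of degree $d$, and $f$ conjugates it to $\sigma$.

\begin{definition}\label{mating_def}
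The correspondence $\mathfrak C^*$ is a \emph{quasiconformal mating} of $R\in\cF_d$ and $\pmb{\Gamma}_d$ if the following hold.
\begin{enumerate}
\item[(M1)] A conformal isomorphism $u:\D\to\widetilde T$ conjugates the maps $\omega^j\rho$, $1\leq j\leq d$, to the $d$ branches of $\mathfrak C^*$.
\item[(M2)] There is a quasiconformal homeomorphism $h$ of $\Ch$ with $h(p)=1$ and $h(\cK(R))=\widetilde K\cap\overline\D$, such that $\overline\partial h=0$ a.e.\ on $\cK(R)$, and $h\circ R=g\circ h$ on the closure of a neighborhood of $\cK(R)\setminus R^{-1}(p)$.
\end{enumerate}
\end{definition}

These conditions give a mating in the sense of \cite[\S2.4]{LMM}. Indeed, $\omega\rho$ and $\omega^2\rho$ generate $\pmb{\Gamma}_d$, so $u$ carries the orbits of $\pmb{\Gamma}_d$ to the grand orbits of $\mathfrak C^*$. Condition (M2) spells out hybrid equivalence between the two pinched anti-polynomial-like maps used there, namely $g$ and the restriction of $R$ over the complement of a petal.

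\subsection{The group action}

Let $D_1$ be the component of $\D\setminus C$ that does not contain $0$. The map $m$ is injective on $D_1\cup C$, and the \emph{anti-Farey map} $\cR_d:m(D_1\cup C)\to\D$ is defined by $\cR_d\circ m=m\circ\rho$. As in \cite{LMM}, let $\SR$ be the set of Schwarz reflections $\sigma$ that admit a conformal isomorphism
$$
\xi_\sigma:(\D,0)\to(T^\infty(\sigma),\infty)
$$
carrying $m(D_1\cup C)$ onto $T^\infty(\sigma)\cap\overline\Omega$ and conjugating $\cR_d$ to $\sigma$. The map $\xi_\sigma$ is unique, because it sends the only zero of $\cR_d$ to the only pole of $\sigma$. We need $\cR_d$ and $\SR$ only for Theorem~\ref{bijection_thm}.

\begin{proposition}\label{group_prop}
If $f$ is admissible and $K(\sigma)$ is connected, then \textup{(M1)} holds and $\sigma\in\SR$.
\end{proposition}

\begin{proof}
The set $\widetilde K\cap\overline\D$ is homeomorphic to $K(\sigma)$ and contains $1$. Its union with its image under $\eta$ is $\widetilde K$, so $\widetilde K$ is connected. Injectivity on $\D$ forces the local degree of $f$ at $1$ to be $2<d+1$, so $f^{-1}(f(1))\neq\{1\}$. Thus $\widetilde K$ and $K(\sigma)$ are nondegenerate continua, and all components of $\widetilde T$ and $T^\infty(\sigma)$ are conformal disks.

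Let $W$ be the component of $T^\infty(\sigma)$ containing the connected set $T^0(\sigma)\ni\infty$. As $f$ is a polynomial, $f^{-1}(W)$ is a single component of $\widetilde T$. It contains $\mathbb S^1\setminus\{1\}$, so it is $\eta$-invariant. By \eqref{reflection_eqn} we get $\sigma^{-1}(W)\subset W$, and hence $W=T^\infty(\sigma)$.

Choose Riemann maps $u:\D\to\widetilde T$ and $\xi:\D\to T^\infty(\sigma)$ sending $0$ to $\infty$. Then $\xi^{-1}\circ f\circ u$ is a Blaschke product of degree $d+1$ vanishing only at $0$. After a rotation,
\begin{equation}\label{power_eqn}
f\circ u=\xi\circ m.
\end{equation}
The anti-conformal involution $u^{-1}\circ\eta\circ u$ of $\D$ is the reflection in a geodesic. The side of this geodesic not containing $0$ is $D'=u^{-1}(\D)$. Let $I\subset\mathbb S^1$ be the arc bordering $D'$. By \eqref{power_eqn}, $m$ is injective on $D'$, so $I$ has length at most $2\pi/(d+1)$.

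If $I$ were shorter, then $m(D')$ would miss an open sector of $\D$. The map $\xi$ would send this sector into $T^\infty(\sigma)\setminus\Omega=T^0(\sigma)$. By \eqref{cusp_eqn}, it would have the constant boundary value $f(1)$ along an arc of $\mathbb S^1$, which the reflection principle forbids.

We may therefore rotate $u$ and $\xi$, keeping \eqref{power_eqn}, so that $D'=D_1$ and $\eta\circ u=u\circ\rho$. The solutions of $f(w)=f(\eta(u(z)))$ are now $w=u(\omega^j\rho(z))$, $0\leq j\leq d$, and the division in \eqref{corr_eqn} removes $j=0$. This is (M1). Finally, on $D_1\cup C$ we have $\sigma\circ\xi\circ m=f\circ\eta\circ u=\xi\circ m\circ\rho$, so $\sigma\in\SR$.
\end{proof}

\section{Slit petals}\label{petal_sec}

Put $\Sigma=\C\setminus(-\infty,-2]$. We say that $w\to\infty$ \emph{sectorially} if $w\to\infty$ with $|\arg w|\leq\pi-\varepsilon$ for some fixed $\varepsilon>0$. We first extend the inverse Fatou coordinate of $B_d$ to $\Sigma$.

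\begin{lemma}\label{slit_lem}
There is a univalent map $\psi_0:\Sigma\to\D$ with $\psi_0(0)=a$ and $B_d(\psi_0(w))=\psi_0(\overline w+2)$.
\end{lemma}

\begin{proof}
The Blaschke product $b(z)=B_d(\overline z)$ has $b(1)=b'(1)=1$, and $\D$ is an immediate basin of $1$. Take $\tau$ as in (T1), with $\tau(a)=0$. By uniqueness, $\tau$ commutes with complex conjugation. Let $\psi_0$ be its inverse on a right half-plane. For large $k$ the number $\psi_0(2k)=b^{\circ k}(a)=b^{\circ(k+1)}(0)$ is real, so $\psi_0$ also commutes with conjugation. Being injective, $\psi_0$ sends non-real points to non-real points and increases to $1$ along the real axis.

The map $b$ sends $\{0<|z|<1,\ |\arg z|<\pi/d\}$ conformally onto $\D\setminus(-1,a]$. Its inverse $\beta$ sends non-real points to non-real points and maps $(a,1)$ increasingly onto $(0,1)$. Hence $\beta^{\circ k}$ is defined and univalent on $\D\setminus(-1,b^{\circ k}(0)]$. This domain contains $\psi_0(w+2k)$ whenever $w\in\Sigma$ and $k$ is large.

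The identity $\psi_0(w)=\beta(\psi_0(w+2))$ holds for large real $w$, and hence on a right half-plane. So the formula $\psi_0(w)=\beta^{\circ k}(\psi_0(w+2k))$, with $k$ large, extends $\psi_0$ univalently to $\Sigma$. The extension commutes with conjugation and satisfies $\psi_0(0)=a$ and $b(\psi_0(w))=\psi_0(w+2)$.
\end{proof}

The next lemma does not assume that $R$ has a parabolic point, so that it can also be used to reverse the surgery.

\begin{lemma}\label{corner_lem}
Let $R$ be an anti-rational map of degree at least two, and let $\psi:\Sigma\to\Ch$ be univalent with $R(\psi(w))=\psi(\overline w+2)$. Put $H=\psi(\{\re w>-1\})$.
\begin{enumerate}
\item As $w\to\infty$ sectorially, $\psi(w)$ tends to a parabolic fixed point $p$ of $R$.
\item The set $\Ch\setminus\overline H$ is a quasidisk.
\item The set $\psi(\Sigma)$ lies in an immediate basin of $p$, and every orbit in that basin meets $H$.
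\end{enumerate}
\end{lemma}

\begin{proof}
We take all limits in a sector $|\arg w|\leq\pi-\varepsilon$, where $\dist(w,\partial\Sigma)\to\infty$. The hyperbolic distance in $\psi(\Sigma)$ between $\psi(w)$ and $R^{\circ2}(\psi(w))=\psi(w+4)$ tends to zero, and hence so does the spherical distance. The cluster set of $\psi$ is thus a connected set of fixed points of $R^{\circ2}$. It is therefore a single point $p\in\partial\psi(\Sigma)$, and $R(p)=p$ by the functional equation.

Choose a coordinate in which $p=0$ and $\psi(\Sigma)\subset\C$. The Koebe distortion and one-quarter theorems give
$$
\psi(w+4)-\psi(w)\sim4\psi'(w),\qquad|\psi'(w)|\leq\frac{4|\psi(w)|}{\dist(w,\partial\Sigma)}.
$$
Hence $(R^{\circ2})'(0)=1$, which proves (1).

Write $R^{\circ2}(z)=z+\lambda z^{n+1}+\cdots$ with $\lambda\neq0$. Then $4\psi'\sim\lambda\psi^{n+1}$, so $(1/\psi^n)'\to-n\lambda/4$. Integrating along rays and taking roots, we find $\gamma\neq0$ with
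$$
\psi(w)\sim\gamma w^{-1/n},\qquad\psi'(w)\sim-\tfrac{\gamma}{n}w^{-1-1/n}.
$$
So $H$ is bounded by a piecewise $C^1$ Jordan curve whose only possible corner is at $0$. The angle there is $\pi/n$, and the direction of $\gamma$ bisects it. Now (2) follows from (T3). The domain $\psi(\Sigma)$ is forward invariant, and its orbits approach $0$ in the direction of $\gamma$. Thus (3) follows from (T1) applied to $R^{\circ2}$.
\end{proof}

\section{Folding the petal}\label{fold_sec}

\subsection{The fold}

Let $\alpha$ be the increasing homeomorphism of $\R$ that is the identity on $[\frac{3\pi}4,\frac{5\pi}4]$, has slope $3$ on $[\frac\pi4,\frac{3\pi}4]$, and satisfies $\alpha(t+\pi)=\alpha(t)+2\pi$. Define
$$
\kappa:\C\to\C,\qquad\kappa(re^{it})=re^{i\alpha(t)}.
$$
The following properties are read off from the formula.
\begin{enumerate}
\item[(a)] The map $\kappa$ is onto and $3$-quasiregular, and its fibers are the sets $\{w,-w\}$.
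\item[(b)] It is the identity on the sector $\Lambda=\{|\im w|<-\re w\}$.
\item[(c)] It preserves $|w|$, and $\kappa^{-1}((-\infty,0])=\R$. Moreover, $\kappa(w)\to\infty$ sectorially if and only if $w\to\infty$ with $\arg w$ bounded away from $\pi\Z$.
\end{enumerate}

\subsection{A quasiregular Schwarz reflection}

Fix $R\in\cF_d$. The only critical point of $R$ in $\cB(R)$ is $c=\varphi_R(0)$. Its image $v=\varphi_R(a)$ satisfies $R^{-1}(v)=\{c\}$. The two values $c$ and $v$ determine $\varphi_R$ uniquely. Put
$$
\psi=\varphi_R\circ\psi_0,\qquad P=\psi(\Sigma),\qquad\Delta=\Sigma\setminus(\Lambda-2).
$$
Since $\psi(0)=v$, the functional equation shows that $\psi(w)\to c$ as $w\to-2$. By Lemma~\ref{corner_lem}, $\psi(w)\to p$ as $w\to\infty$ sectorially. Hence $c,p\in\partial P$, and the set
$$
E=\psi(\Delta)\cup\{c,p\}
$$
is compact. It meets $\cK(R)$ only at $p$. We will change $R$ only on $E$.

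The map
$$
q=\psi\circ\kappa:\Sigma\cap(-\Sigma)\to P
$$
identifies $P$ with the quotient of a doubly slit plane by $w\sim-w$ (see Figure~\ref{fold_fig}). By (a) and (c), the image under $q$ of the strip $\{|\re w|<1\}$ is a Jordan domain with boundary $q(-1+i\R)\cup\{p\}$. Let $\Omega_0$ be the other side of this curve. Then
$$
\overline{\Omega_0}=(\Ch\setminus P)\sqcup q(L),\qquad L=\{w\in\Sigma:\re w\leq-1\},
$$
and $q$ is a homeomorphism on $L$. If $w\in L$, then $\overline w+2$ is either non-real or in $(0,1]$, so it lies in the domain of $q$. We can thus define $G:\overline{\Omega_0}\to\Ch$ by
\begin{equation}\label{model_eqn}
G=R\ \text{ on }\Ch\setminus P,\qquad G(q(w))=q(\overline w+2)\ \text{ for }w\in L.
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.45]
\fill[gray!30] (-1,-3.6) rectangle (1,3.6);
\draw (-1,-3.6)--(-1,3.6) (1,-3.6)--(1,3.6);
\draw[very thick] (-5,0)--(-2,0) (2,0)--(5,0);
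\draw[dashed] (-5,3)--(-2,0)--(-5,-3);
\fill (0,0) circle (4pt);
\fill (-2,0) circle (4pt);
\fill (2,0) circle (4pt);
\node at (0,-0.8) {\small$0$};
\node at (-1.8,-0.9) {\small$-2$};
\node at (2,-0.8) {\small$2$};
\draw[->] (5.8,0)--(7.7,0);
\node at (6.75,0.6) {$\kappa$};
\begin{scope}[xshift=13.5cm]
\filldraw[fill=gray!30]
plot[domain=10:45,samples=40] ({cos(3*\x)/sin(\x)},{sin(3*\x)/sin(\x)})
-- plot[domain=45:10,samples=40] ({cos(3*\x)/sin(\x)},{-sin(3*\x)/sin(\x)});
\draw[very thick] (-5,0)--(-2,0);
\draw[dashed] (-5,3)--(-2,0)--(-5,-3);
\fill (0,0) circle (4pt);
\fill (-2,0) circle (4pt);
\node at (0,-0.8) {\small$0$};
\node at (-1.8,-0.9) {\small$-2$};
\end{scope}
\end{tikzpicture}
\caption{The fold $\kappa:\Sigma\cap(-\Sigma)\to\Sigma$. The shaded strip becomes the exterior of $\Omega_0$. The dashed rays bound $\Lambda-2$, where the dynamics is unchanged.}
\label{fold_fig}
\end{figure}

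\begin{lemma}\label{model_lem}
The map $G$ is continuous, fixes $\partial\Omega_0$ pointwise, and satisfies $G^{-1}(v)=\{c\}$. The open set $\Ch\setminus E$ lies in $\Omega_0$, and $G=R$ on it.
\end{lemma}

\begin{proof}
If $\re w=-1$, then $q(\overline w+2)=q(-w)=q(w)$. As $G(p)=p$, the boundary is fixed. We have $q^{-1}(v)=\{0\}$ and $-2\notin L$, so $G^{-1}(v)=R^{-1}(v)=\{c\}$.

A point of $P\setminus E$ has the form $\psi(w)$ with $w\in\Lambda-2$. Both $w$ and $\overline w+2$ lie in $\Lambda$. By (b), $\psi(w)=q(w)\in\Omega_0$ and $G(\psi(w))=\psi(\overline w+2)=R(\psi(w))$. This proves the last assertion.

Thus $G$ is continuous on the relatively open sets $P\cap\overline{\Omega_0}$ and $\Ch\setminus E$, which omit only $c$ and $p$. It remains to consider points $q(w_k)\in E$, with $w_k\in L$, that tend to $c$ or to $p$. In the first case $w_k\to-2$, so $G(q(w_k))\to q(0)=v=G(c)$. In the second case $\kappa(w_k)\to\infty$ sectorially. By (c), so does $\kappa(\overline{w_k}+2)$, and hence $G(q(w_k))\to p$.
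\end{proof}

\subsection{Straightening}

On $P$, let $\mu$ be the push-forward of the standard conformal structure under $q$. By (a), it is well defined and has dilatation at most $3$. Every $R$-orbit in $\cB(R)$ meets $P$, by Lemma~\ref{corner_lem}. At a point $z\in\cB(R)\setminus P$, define $\mu$ by pulling back under the first iterate of $R$ that takes $z$ into $P$. On $\cK(R)$, let $\mu$ be standard. Since $R$ is antiholomorphic, the dilatation is still at most $3$.

By (T2), a $3$-quasiconformal homeomorphism $\Phi=\Phi_R$ of $\Ch$ with $\Phi(v)=\infty$ carries $\mu$ to the standard structure. It satisfies $\overline\partial\Phi=0$ a.e.\ on $\cK(R)$. Put
$$
\Omega=\Phi(\Omega_0),\qquad\sigma=\sigma_R=\Phi\circ G\circ\Phi^{-1}.
$$
The Jordan domain $\Omega$ is bounded, because $v\notin\overline{\Omega_0}$.

\begin{proposition}\label{surgery_prop}
The map $\sigma$ is the Schwarz reflection defined by an admissible polynomial $f$ with $f(1)=\Phi(p)$, and $K(\sigma)=\Phi(\cK(R))$.
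\end{proposition}

\begin{proof}
On $P\cap\Omega_0$, the map $G$ is $w\mapsto\overline w+2$ read through $q$, so it is anti-quasiregular and preserves $\mu$. Near every other point of $\Omega_0\setminus\{c\}$ we have $G=R$, and $R^*\mu=\mu$ a.e.\ outside $P$ by the definition of $\mu$. By (T2), $\sigma$ is anti-meromorphic on $\Omega\setminus\{\Phi(c)\}$. It is continuous, so the singularity at $\Phi(c)$ is removable. Hence $\sigma$ is a Schwarz reflection.

Let $f:\overline\D\to\overline\Omega$ be the Riemann map with $f(0)=\Phi(c)$ and $f(1)=\Phi(p)$, extended to a rational map by \eqref{reflection_eqn}. The only pole of $\sigma$ is $f(0)$, so the only pole of $f$ is $\infty$. Thus $f$ is a polynomial.

Take $y\in\cK(R)\setminus\{p\}$. The set $G^{-1}(y)=R^{-1}(y)$ is disjoint from $E$, so it has $d$ points counted with multiplicity for $G$. Hence $\Phi(y)\in\Omega$ has $d$ preimages under $f$ in $\D^*$ and one in $\overline\D$, and $\deg f=d+1$.

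Choose points $y_k\in\cK(R)\setminus\{p\}$ tending to $p$. Write $\Phi(y_k)=f(z_k)$ and $\Phi(R(y_k))=f(z_k')$, with $z_k\in\D$ and $z_k'\in\overline\D$. The distinct points $\eta(z_k)$ and $z_k'$ have the same image under $f$, and both tend to $1$. So $f'(1)=0$. Next, $R$ has $d-1$ critical points in $\cK(R)\setminus\{p\}$, counted with multiplicity. By \eqref{reflection_eqn}, they give $d-1$ critical points of $f$ in $\C\setminus\overline\D$. This accounts for all $d$ zeros of $f'$, so $f$ is admissible.

It follows that $T^0(\sigma)=\Phi(q(\{|\re w|\leq1\}))$. The $G$-orbit of a point of $\cB(R)$ follows $R$ until it enters $P$. From then on $\re w$ increases by $2$ at each step until it lies in $[-1,1]$. The $G$-orbit of a point of $\cK(R)$ never enters $P$. Therefore $K(\sigma)=\Phi(\cK(R))$.
\end{proof}

The map $\Phi$ conjugates $R$ to $\sigma$ on $\Ch\setminus E$. It is thus a hybrid conjugacy of dilatation at most $3$, for all $d$ and $R$. We now transfer it to the plane of the correspondence.

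\begin{proposition}\label{hybrid_prop}
The correspondence defined by $f$ satisfies \textup{(M2)}.
\end{proposition}

\begin{proof}
Let $V=\Ch\setminus\overline H$ be the quasidisk of Lemma~\ref{corner_lem}. It contains $\Ch\setminus E$. Define a bijection $\widehat\kappa:V\to\Omega_0$ as $q\circ\psi^{-1}$ on $V\cap P$ and as the identity on $V\setminus P$. By (b), it is the identity outside $\psi(\C\setminus\Lambda)$, a subset of $E$ whose closure lies in $P\cup\{p\}$. So $\widehat\kappa$ is $3$-quasiconformal near every point of $V$. By (T3), the map
$$
h=(f|_\D)^{-1}\circ\Phi\circ\widehat\kappa:V\to\D
$$
extends to a quasiconformal homeomorphism of $\Ch$.

We have $h=(f|_{\overline\D})^{-1}\circ\Phi$ on $\Ch\setminus E$, and by continuity at $p$. Hence $h(p)=1$, $h(\cK(R))=\widetilde K\cap\overline\D$, and $\overline\partial h=0$ a.e.\ on $\cK(R)$. The open set $N=\Ch\setminus(E\cup R^{-1}(E))$ contains $\cK(R)\setminus R^{-1}(p)$. On $N$ we have
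$$
f\circ h\circ R=\Phi\circ R=\sigma\circ\Phi=f\circ\eta\circ h,
$$
and both $h$ and $h\circ R$ take values in $\D$. So $h(N)\subset U$ and $h\circ R=g\circ h$ on $N$, hence on $\overline N$.
\end{proof}

\section{Reversing the surgery, and proofs of the main theorems}\label{reverse_sec}

\subsection{The inverse construction}

This subsection is needed only for Theorem~\ref{bijection_thm}. By Propositions~\ref{group_prop} and~\ref{surgery_prop}, $\sigma_R\in\SR$ for every $R\in\cF_d$. Consider the quasiconformal homeomorphism
$$
\theta=\xi_{\sigma_R}^{-1}\circ\Phi_R\circ\varphi_R:\D\to\D.
$$
It straightens the structure $\varphi_R^*\mu$, which is defined in terms of $B_d$, $\psi_0$ and $\kappa$ alone. It sends $a$ to $0$, and $0$ to the zero of $\cR_d$. Therefore $\theta$ does not depend on $R$. (The family $\cF_d$ is not empty, as it contains a M\"obius conjugate of $B_d$.) Put $E_0=\psi_0(\Delta)\cup\{0\}$. The construction in Section~\ref{fold_sec} shows the following.
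\begin{enumerate}
\item[(i)] The map $\theta$ sends $\D\setminus E_0$ into $m(D_1)$, and $\theta\circ B_d=\cR_d\circ\theta$ on $\D\setminus E_0$.
\item[(ii)] The map $\theta\circ\psi_0\circ\kappa$ is holomorphic and sends $i\R$ into $\D\setminus m(D_1\cup C)$.
\end{enumerate}

Call $R\in\cF_d$ and $\sigma\in\SR$ \emph{linked} if some quasiconformal homeomorphism $\Phi$ of $\Ch$ satisfies
\begin{equation}\label{link_eqn}
\Phi\circ\varphi_R=\xi_\sigma\circ\theta\ \text{ on }\D,\qquad\overline\partial\Phi=0\ \text{ a.e.\ on }\cK(R).
\end{equation}
This relation is preserved by affine conjugation of either map, and $R$ is linked to $\sigma_R$.

\begin{lemma}\label{unique_lem}
If $R$ and $\sigma$ are linked, then each determines the other up to affine conjugacy.
\end{lemma}

\begin{proof}
Given $R$, the conditions \eqref{link_eqn} prescribe the Beltrami coefficient of $\Phi$ and force $\Phi(v)=\infty$. So $\Phi$, and with it $\xi_\sigma$, is determined up to an affine map. The map $\xi_\sigma$ determines $\Omega$ and $\sigma$.

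Given $\sigma$, the same conditions prescribe the Beltrami coefficient of $\Phi^{-1}$. So $\varphi_R$ is determined up to a M\"obius map. The map $\varphi_R$ determines $R$, its marked basin and its parabolic point. As this point is $\infty$, the M\"obius map is affine.
\end{proof}

\begin{proposition}\label{onto_prop}
Every $\sigma\in\SR$ is linked to some $R\in\cF_d$.
\end{proposition}

\begin{proof}
Put $\Theta=\xi_\sigma\circ\theta:\D\to T^\infty(\sigma)$. We first show that the set $X=\Theta(E_0)\cup S(\sigma)$ is compact. By (ii), the function $F=\Theta\circ\psi_0\circ\kappa$ is meromorphic on the upper half-plane, and it omits the infinite set $K(\sigma)$. As $t\to+\infty$, the point $F(it)=\Theta(\psi_0(t))$ stays in $T^0(\sigma)$ and leaves every compact subset of $T^\infty(\sigma)$. By \eqref{cusp_eqn}, its cluster set is a connected subset of $S(\sigma)$, hence a point $y$. By Montel's theorem and the identity theorem, $F(tw)\to y$ as $t\to+\infty$, locally uniformly for $w$ in the upper half-plane. By (a) and (c), $\Theta\circ\psi_0$ then has sectorial limit $y$. So $X$ is compact.

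Define $\widetilde R$ as $\Theta\circ B_d\circ\Theta^{-1}$ on $T^\infty(\sigma)$ and as $\sigma$ on $K(\sigma)$. By (i), the open set $\Ch\setminus X$ lies in $\Omega$, and $\widetilde R=\sigma$ there. Hence $\widetilde R$ is locally anti-quasiregular outside $S(\sigma)$. It preserves the conformal structure that is standard on $K(\sigma)$ and is the push-forward of the standard one under $\Theta$ on $T^\infty(\sigma)$. Let $\Psi$ straighten this structure, and put
$$
R=\Psi\circ\widetilde R\circ\Psi^{-1},\qquad\varphi=\Psi\circ\Theta,\qquad W=\varphi(\D).
$$
The map $\varphi$ is conformal and conjugates $B_d$ to $R|_W$. The map $R$ is anti-meromorphic outside a finite set, and it takes each value in $W$ exactly $d$ times. By Picard's theorem it has no essential singularity. It therefore extends across this finite set as an anti-rational map of degree $d$, with $R^{-1}(W)=W$.

Apply Lemma~\ref{corner_lem} to $\varphi\circ\psi_0$, and normalize $\Psi$ so that the resulting parabolic point is $\infty$. By Montel's theorem, $W$ lies in the Fatou set, hence in the immediate basin given by that lemma. Every orbit in this basin meets $H\subset W$, so the basin equals $W$. Thus $R\in\cF_d$ with $\varphi_R=\varphi$, and $\Phi=\Psi^{-1}$ satisfies \eqref{link_eqn}.
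\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{existence_thm}]
Proposition~\ref{surgery_prop} gives an admissible polynomial for which $K(\sigma)=\Phi(\cK(R))$ is connected. Its correspondence satisfies (M1) by Proposition~\ref{group_prop} and (M2) by Proposition~\ref{hybrid_prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bijection_thm}]
By Lemma~\ref{unique_lem} and Proposition~\ref{onto_prop}, the assignment $R\mapsto\sigma_R$ induces a bijection
$$
\cF_d/\mathrm{Aut}(\C)\longrightarrow\SR/\mathrm{Aut}(\C).
$$
In particular, every $\sigma\in\SR$ is defined by an admissible polynomial $f$ and has connected non-escaping set. Proposition~\ref{group_prop} gives the converse. The polynomial is determined by $\sigma$, since it is the Riemann map of $\Omega$ that sends $0$ to the pole and $1$ to the cusp. Two admissible polynomials define the same correspondence exactly when they have the same fibers, that is, when they differ by post-composition with an affine map. This identifies $\SR/\mathrm{Aut}(\C)$ with the connectedness locus.
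\end{proof}

\end{document}
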